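\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}

\title[Beta-Fleming-Viot Processes Have No Exceptional Times]{A Short Proof that Beta-Fleming-Viot Processes with Mutations Have No Exceptional Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J68; Secondary 60G17, 60J90}
\keywords{Fleming-Viot Processes, Mutations, Exceptional Times, Lyapunov Functions}

\begin{document}

\begin{abstract}
Berestycki, D\"oring, Mytnik and Zambotti proved that a Beta-Fleming-Viot process with index $\alpha\in\,]1,2[$ and any positive mutation rate almost surely has infinitely many atoms at all positive times. We give an elementary proof by applying the generator to the function $1/(x+\eps)$ of the mass $x$ of an interval. An upper bound shows that no interval is ever empty, and a lower bound shows that all the mass is carried by atoms. The argument uses no branching process, time change, excursion measure or covering theorem, and it is not restricted to Beta measures.
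\end{abstract}

\maketitle

\section{Main Result}

A Fleming-Viot process $(\bY_t)_{t\ge0}$ records the distribution of genetic types in a large population subject to resampling and mutation; see \cite{FV} and the survey \cite{EK93}. Its values are probability measures on the type space $E=[0,1]$, and the types present at time $t$ are the atoms of $\bY_t$. We suppose that mutations occur at rate $\theta>0$ and produce a fresh, uniformly distributed type, so that the mutation operator is
\[
(Ah)(v)=\theta\int_E\big(h(a)-h(v)\big)\,da .
\]
The classical Fleming-Viot diffusion then has infinitely many types at each fixed time $t>0$, almost surely. At random times this can fail. In the normalization of \cite{BDMZ}, the precise statement is as follows.

\begin{theorem}[Schmuland \cite{Schmuland}]
For the Fleming-Viot diffusion, the probability that the number of types is finite at some time $t>0$ equals $1$ if $\theta<1$ and $0$ if $\theta\ge1$.
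\end{theorem}

In the \emph{$\Lambda$-Fleming-Viot processes} of Bertoin and Le Gall \cite{BLG1,BLG2}, resampling proceeds by jumps. Let $\Lambda$ be a probability measure on $]0,1[$. At rate $y^{-2}\Lambda(dy)$ a parent is drawn from the population, and its offspring replace a fraction $y$ of all individuals. With mutations included (see \cite{BBMST,DL}), the generator is
\begin{equation}\label{gen}
\begin{split}
(\cL\phi)(\mu)={}&\int_0^1\frac{\Lambda(dy)}{y^{2}}\int_E\mu(da)\,\Big[\phi\big((1-y)\mu+y\delta_a\big)-\phi(\mu)\Big]\\
&+\int_E\mu(dv)\,A\Big(\frac{\delta\phi(\mu)}{\delta\mu(\cdot)}\Big)(v).
\end{split}
\end{equation}
The \emph{$(\alpha,\theta)$-Fleming-Viot process} corresponds to the Beta distribution
\begin{equation}\label{beta}
\Lambda(dy)=\frac{y^{1-\alpha}(1-y)^{\alpha-1}}{\Gamma(2-\alpha)\Gamma(\alpha)}\,dy,\qquad \alpha\in\,]1,2[ .
\end{equation}
For this process Schmuland's phase transition disappears.

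\begin{theorem}[Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ}]\label{T:BDMZ}
Let $\bY$ be an $(\alpha,\theta)$-Fleming-Viot process with $\alpha\in\,]1,2[$, $\theta>0$ and $\bY_0$ uniform. Then
\[
\P\big(\exists\,t>0:\ \#\{\text{types at time }t\}<\infty\big)=0 .
\]
\end{theorem}

The proof in \cite{BDMZ} constructs a measure-valued branching process with interactive immigration and represents it by excursions, in the manner of Pitman and Yor \cite{PY}. Extending \cite{seven}, it recovers $\bY$ by normalization and a time change, which is controlled through Lamperti's transformation. Shepp's covering theorem \cite{Shepp} then gives the result.

Our purpose is to derive Theorem \ref{T:BDMZ} directly from \eqref{gen}. All we need to know about $\Lambda$ is
\begin{equation}\label{H}
\int_0^1\frac{\Lambda(dy)}{1-y}<\infty
\qquad\text{and}\qquad
\int_0^1\frac{\Lambda(dy)}{y}=\infty .
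\tag{H}
\end{equation}

\begin{theorem}\label{T:main}
Let $\Lambda$ be a probability measure on $]0,1[$ satisfying \eqref{H}, and let $\bY$ be the $\Lambda$-Fleming-Viot process with mutation rate $\theta>0$ and $\bY_0$ uniform. Almost surely, for all $t>0$, the measure $\bY_t$ is purely atomic and its atoms are dense in $[0,1]$.
\end{theorem}

The idea can be described informally as follows. A finite set of types misses some interval $I$ with rational endpoints, so one should ask whether the single frequency $x=\bY_t(I)$ can reach zero. For small $x$, mutation lowers $1/x$ at a rate close to $\theta|I|x^{-2}$. Beta resampling raises it only at a mean rate of order $x^{-\alpha}$. Since $\alpha<2$, mutation prevails however small $\theta|I|$ is. For the diffusion both rates have order $x^{-2}$, which leaves room for a phase transition.

\section{Auxiliary Results}

We first recall the construction of $\bY$, which is the only result we import beyond It\^o's formula and the maximal inequality for supermartingales. We then carry out the basic computation and state its two consequences. Throughout, the assumptions of Theorem \ref{T:main} are in force and the probability space is complete. An \emph{interval} is a subset of $E$ of the form $]p,q]$ or $[0,q]$ with positive length, and $|I|$ denotes the length of $I$.

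\subsection{The Process and its Martingales}

As in \cite{BDMZ}, we realize $\bY$ through a stochastic equation.

\begin{theorem}[Dawson and Li {\cite[Section 4]{DL}}]
Let $\tilde\cM$ be a compensated Poisson random measure on $]0,\infty[\,\times\,]0,1[\,\times\,]0,1]$ with intensity $ds\otimes y^{-2}\Lambda(dy)\otimes du$. The process $\bY$ can be constructed so that, for each $v\in[0,1]$, $Y_t(v):=\bY_t([0,v])$ is the unique c\`adl\`ag solution of
\begin{align*}
Y_t(v)=v&+\int_0^t\!\int_0^1\!\int_0^1 y\,\big[\mathbf 1_{(u\le Y_{s-}(v))}-Y_{s-}(v)\big]\,\tilde\cM(ds,dy,du)\\
&+\theta\int_0^t\big[v-Y_s(v)\big]\,ds .
\end{align*}
\end{theorem}

(The integrand has mean zero in $u$, so the compensation is often left out of the notation.) Let $\phi(\mu)=F(\mu(I_1),\dots,\mu(I_n))$, where the $I_j$ are intervals and $F\in C^2([0,1]^n)$. By Taylor's formula the integral against $\mu(da)$ in \eqref{gen} is $O(y^2)$ uniformly in $\mu$, so $\cL\phi$ is bounded. It\^o's formula therefore shows that, for every $\lambda\in\R$,
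\begin{equation}\label{MP}
e^{\lambda t}\phi(\bY_t)-\int_0^te^{\lambda s}(\cL\phi+\lambda\phi)(\bY_s)\,ds
\quad\text{is a c\`adl\`ag martingale.}
\end{equation}
If $\phi(\mu)=f(x)$ with $x=\mu(I)$, then \eqref{gen} reduces to
\begin{equation}\label{one}
(\cL\phi)(\mu)=Rf(x)+\theta(|I|-x)f'(x),
\end{equation}
where the resampling part is
\[
Rf(x)=\int_0^1\Big[xf\big(x+y(1-x)\big)+(1-x)f(x-yx)-f(x)\Big]\frac{\Lambda(dy)}{y^2}.
\]

\subsection{The Test Function}

For $\eps>0$ and $x\in[0,1]$ we write from now on
\[
z=x+\eps,\qquad f(x)=\frac1z .
\]

\begin{lemma}\label{L}
For all $\eps>0$ and $x\in[0,1]$,
\[
\frac{x(1-x)}{z^2}\int_0^1\frac{\Lambda(dy)}{z+y}
\ \le\ Rf(x)\ \le\
\frac1z\int_0^1\frac{\Lambda(dy)}{(1-y)(z\vee y)} .
\]
\end{lemma}

\begin{proof}
Put $z_+=z+y(1-x)$ and $z_-=z-yx$. Since $z_+-z_-=y$,
\[
\frac{x}{z_+}+\frac{1-x}{z_-}-\frac1z
=\frac{x(1-x)y}{z}\Big(\frac1{z_-}-\frac1{z_+}\Big)
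=\frac{x(1-x)y^2}{z\,z_+z_-}.
\]
Now use $z\vee y\le z_+\le z+y$, $\ (1-y)z\le z_-\le z$ and $x(1-x)\le z$.
\end{proof}

\subsection{Two Path Properties}

The upper bound in Lemma \ref{L} gives the first property.

\begin{prop}\label{P:pos}
For every interval $I$, almost surely $\bY_t(I)>0$ for all $t\ge0$.
\end{prop}

This already excludes times at which $\bY_t$ is a finite sum of weighted Dirac masses. As a statement about one frequency it is essentially known. Foucart and Zhou \cite[Lemma 3.12 of the arXiv version]{FZ} showed that one-way mutation makes the boundary of a pure-jump $\Lambda$-Wright-Fisher process inaccessible. They used duality with the block counting process of a fragmentation-coalescence process. The analogous question for branching processes with immigration is treated in \cite{FUB}, and support properties of Fleming-Viot diffusions are studied by capacity methods in \cite{ORS}. Our proof is an instance of the classical Lyapunov function method; see \cite{LYZ} for its use with branching-type jump equations and \cite{MPS} for the related argument of McKean.

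To conclude that there are infinitely many \emph{atoms}, we must also know that the mass of an interval cannot be diffuse. This comes from the lower bound in Lemma \ref{L}.

\begin{prop}\label{P:atom}
Almost surely, $\bY_t$ is purely atomic for all $t>0$.
\end{prop}

In the Beta case, \cite{BDMZ} obtains this from the excursion representation. For the diffusion it goes back to Ethier and Kurtz \cite{EK81}, as does the idea of detecting diffuse mass by applying the generator to a sum of functions of the frequencies.

\section{Proof of Proposition \ref{P:pos}}

By \eqref{H}, the measure $\Lambda(dy)/(1-y)$ on $]0,1[$ has finite total mass $M$. Choose $\delta>0$ so small that it gives mass at most $\theta|I|$ to $]0,\delta]$. Let $\phi(\mu)=f(x)$ with $x=\mu(I)$. Splitting the upper bound of Lemma \ref{L} at $y=\delta$ and using \eqref{one}, we get
\[
(\cL\phi)(\mu)\le\frac1z\Big(\frac{\theta|I|}{z}+\frac M\delta\Big)-\frac{\theta(|I|-x)}{z^2}
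\le C\phi(\mu),\qquad C:=\frac M\delta+\theta .
\]
By \eqref{MP}, $e^{-Ct}\phi(\bY_t)$ is a non-negative supermartingale, and its initial value is at most $1/|I|$. If $\bY_t(I)=0$ for some $t\le T$, then its supremum is at least $e^{-CT}/\eps$. By the maximal inequality, this has probability at most $\eps e^{CT}/|I|$. Since $C$ does not depend on $\eps$, we conclude by letting $\eps\to0$ and then $T\to\infty$. \qed

\section{Proof of Proposition \ref{P:atom}}

We bound the diffuse mass by a functional $\Phi$ which resampling drives down at an arbitrarily large rate $K$. Fix $K\ge1$. By \eqref{H} and monotone convergence, we can choose $\eps>0$ such that
\begin{equation}\label{eps}
K\eps\le\frac12\qquad\text{and}\qquad\int_0^1\frac{\Lambda(dy)}{K\eps+y}\ge2K^2 .
\end{equation}
Partition $E$ into intervals $I_1,\dots,I_n$ of length $1/n$, write $x_j=\mu(I_j)$, and set
\[
g(x)=\eps-\eps^2f(x)=\frac{\eps x}{z},\qquad
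\Phi(\mu)=\Phi_n(\mu)=\sum_{j=1}^ng(x_j).
\]
The function $g$ is increasing and concave, with $g(0)=0$, $g'\le1$ and $xg'(x)\le g(x)\le x$. In particular $0\le\Phi\le1$.

\smallskip
\textbf{Step 1: The drift of $\Phi$.} The lower bound of Lemma \ref{L} gives
\[
Rg(x)=-\eps^2Rf(x)\le-g(x)\,\frac{\eps(1-x)}{z}\int_0^1\frac{\Lambda(dy)}{z+y}\le0 .
\]
If $z\le K\eps$, this and \eqref{eps} yield $Rg(x)\le-Kg(x)$. If $z>K\eps$, then $Kg(x)\le x$. In both cases $Rg(x)\le x-Kg(x)$. The mutation term in \eqref{one} contributes at most $\theta/n$ for each interval, so summing over $j$ gives
\begin{equation}\label{drift}
\cL\Phi\le1+\theta-K\Phi .
\end{equation}

\textbf{Step 2: The drift of $\Phi^2$.} Let $\Delta=\Phi((1-y)\mu+y\delta_a)-\Phi(\mu)$. For $a\in I_j$ we have
\[
-y\,\Phi(\mu)\le\Delta\le y\,g'(x_j).
\]
The first inequality holds because $g((1-y)x)\ge(1-y)g(x)$. The second holds by concavity, because only the mass of $I_j$ can increase, and by at most $y$. Hence
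\[
\int_E\Delta^2\,\mu(da)\le y^2\Big(\Phi(\mu)^2+\sum_{j=1}^nx_jg'(x_j)^2\Big)\le2y^2\Phi(\mu).
\]
With $c=2+\theta$, it follows from \eqref{gen} and \eqref{drift} that
\begin{equation}\label{square}
\cL(\Phi^2)=2\Phi\,\cL\Phi+\int_0^1\frac{\Lambda(dy)}{y^2}\int_E\Delta^2\,\mu(da)
\le2c\,\Phi-2K\Phi^2\le\frac{c^2}{K}-K\Phi^2 .
\end{equation}

\textbf{Step 3: Conclusion.} Fix $0<s<T$ and $\eta>0$. Combining \eqref{square} with \eqref{MP} for $\lambda=K$ gives $\E[\Phi(\bY_s)^2]\le e^{-Ks}+c^2/K^2$. For $\lambda=0$ it shows that $\Phi(\bY_t)^2+c^2(T-t)/K$ is a non-negative supermartingale on $[s,T]$. By the maximal inequality, for every $n$,
\begin{equation}\label{max}
\P\Big(\sup_{s\le t\le T}\Phi_n(\bY_t)>\eta\Big)\le\frac1{\eta^2}\Big(e^{-Ks}+\frac{c^2}{K^2}+\frac{c^2T}{K}\Big).
\end{equation}
Let $\mu^{d}$ be the diffuse (that is, non-atomic) part of $\mu$. Its distribution function is uniformly continuous, so $\rho_n:=\max_j\mu^d(I_j)\to0$ and
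\[
\Phi_n(\mu)\ge\sum_{j=1}^ng\big(\mu^d(I_j)\big)\ge\frac{\eps}{\eps+\rho_n}\,\mu^d(E)\longrightarrow\mu^d(E),\qquad n\to\infty .
\]
Thus, if $\bY_t^d(E)>\eta$ for some $t\in[s,T]$, then the event in \eqref{max} occurs for all large $n$. By Fatou's lemma, the probability of this is at most the right-hand side of \eqref{max}. Since $K$ is arbitrary,
\[
\P\big(\exists\,t\in[s,T]:\ \bY_t^d(E)>\eta\big)=0 .
\]
Taking $s=\eta=1/k$ and $T=k$ for $k=2,3,\dots$ completes the proof. \qed

\section{Proof of Theorems \ref{T:BDMZ} and \ref{T:main}}

Apply Proposition \ref{P:pos} to the countably many intervals with rational endpoints. Outside a single null set, each of them has positive $\bY_t$-mass for all $t\ge0$. By Proposition \ref{P:atom}, almost surely each of them then contains an atom of $\bY_t$ for all $t>0$. This proves Theorem \ref{T:main}.

The Beta distribution \eqref{beta} satisfies \eqref{H}, since for $1<\alpha<2$
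\[
\int_0^1y^{1-\alpha}(1-y)^{\alpha-2}\,dy<\infty
\qquad\text{and}\qquad
\int_0^1y^{-\alpha}(1-y)^{\alpha-1}\,dy=\infty .
\]
A dense subset of $[0,1]$ is infinite, so Theorem \ref{T:BDMZ} follows. \qed

\end{document}
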